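\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathcal J}\newcommand{\I}{\mathcal I}
\newcommand{\fq}{\mathfrak q}\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Dimension-free jump inequalities for operators of Radon type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal and jump inequalities for polynomial averages with constants that do not depend on the dimension. Let $P:\Z^k\to\Z^d$ have degree at most $D$. If no variable occurs in $P$ to a positive even power, the averages along $P$ over dyadic cubes satisfy the jump inequality on $\ell^p$, $1<p<\infty$, with a constant depending only on $p$ and $D$. For arbitrary $P$ the dyadic maximal function has norm $O((\log k)^{1/p})$, which is sharp, and the constant in the $k$-variable form of Bourgain's polynomial maximal ergodic inequality is $O((k\log k)^{1/p})$. We also obtain a dimension-free theorem for polynomial averages over arbitrary convex bodies in $\R^k$.
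\end{abstract}
\maketitle

\section{Introduction}

Dimension-free estimates for averaging operators go back to the work of Stein \cite{SS} on Euclidean balls and of Bourgain \cite{B1} and Carbery \cite{Ca} on convex bodies. Averages along polynomials on the integers were first controlled in Bourgain's work on pointwise ergodic theorems \cite{B2}. Mirek, Stein and Zorin-Kranich \cite{MSZ2,MSZ3} established jump inequalities in both settings. However, their dimension-free estimates concern linear averages, and their estimates for polynomial averages depend on the number of variables. Our goal is to bring the two subjects together, by proving estimates for polynomial averages on $\Z^d$ and $\R^d$ in which only the exponent and the degree matter.

For a sequence $(a_j)$ and $\lambda>0$, let $\mathcal N_\lambda(a_j)$ be the supremum of all $n$ for which there are $j_0<\dots<j_n$ with $|a_{j_i}-a_{j_{i-1}}|\ge\lambda$ for every $i$. Let $V^r(a_j)$ be the supremum of $(\sum_i|a_{j_i}-a_{j_{i-1}}|^r)^{1/r}$ over increasing sequences of indices. For a sequence of functions put
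\[
\J^p(F_j)=\sup_{\lambda>0}\big\|\lambda\,\mathcal N_\lambda(F_j)^{1/2}\big\|_p .
\]
By \cite[Corollary 2.11 and Lemma 2.12]{MSZ1}, $\J^p$ is equivalent to a subadditive seminorm for $1<p<\infty$, and for $r>2$
\begin{equation}\label{eq:jv}
\|V^r(F_j)\|_{p,\infty}\lesssim_{r}\J^p(F_j)\le\|V^2(F_j)\|_p\le2\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_p .
\end{equation}
Thus a jump inequality for all $1<p<\infty$ contains the maximal inequality and all $r$-variational inequalities with $r>2$.

The main results are as follows.
\begin{enumerate}
\item A dimension-free jump inequality for discrete Radon averages, Theorem~\ref{thm:discrete}.
\item The sharp growth of the dyadic maximal function for arbitrary polynomials, and a bound of Stein--Str\"omberg type in Bourgain's maximal inequality, Corollary~\ref{cor:max} and Proposition~\ref{prop:sharp}.
\item A dimension-free jump inequality for Radon averages over all convex bodies, Theorem~\ref{thm:cont}.
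\end{enumerate}

The usual treatment of discrete Radon averages rests on Weyl's inequality, the major arc approximation, a sampling principle, and the Ionescu--Wainger theorem. Each of these is normally used with a constant that depends on the dimension. We prove dimension-free forms of the first two in Appendix~\ref{app:sums}, and we replace sampling by diffusion semigroups on sublattices. The Ionescu--Wainger theorem is applied only on $\Z^D$, where $D$ is the degree, and is carried to the large lattice along random directions. Section~\ref{sec:abstract} assembles these pieces into an abstract theorem.

We write $e(t)=e^{2\pi it}$. The letters $c,C$ denote positive constants that may change from line to line. They and the constants implied by $\lesssim$ may depend on $D$ and on Lebesgue exponents, but never on a dimension.

\subsection{Applications in the discrete setting}
Let $P:\Z^k\to\Z^d$ be a polynomial mapping with integer coefficients. Put $I_N=[-N,N]\cap\Z$ and
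\[
A_N^Pf(x)=\frac1{(2N+1)^k}\sum_{y\in I_N^k}f(x-P(y)),\qquad x\in\Z^d .
\]
Let $\kappa=\kappa(P)$ be the number of variables that occur to a positive even power in some monomial of $P$. For example, $\kappa=0$ for every multilinear mapping, such as matrix multiplication or the list of all square-free monomials of degree at most $D$. Monomials such as $y_1^3y_2y_7^5$ are also allowed when $\kappa=0$.

\begin{theorem}\label{thm:discrete}
For every $1<p<\infty$ and $D\in\N$ there is a constant $C_{p,D}$ with the following property. Let $k,d\in\N$, let $P:\Z^k\to\Z^d$ have degree at most $D$, and let $(N_j)_{j\ge0}$ be positive integers with $N_{j+1}\ge(2+\kappa)N_j$. Then
\[
\J^p\big((A^P_{N_j}f)_{j\ge0}\big)\le C_{p,D}\|f\|_{\ell^p(\Z^d)} .
\]
In particular, if $\kappa=0$, this holds for $N_j=2^j$.
\end{theorem}

\begin{corollary}\label{cor:max}
For every $P$ of degree at most $D$ and every $1<p<\infty$,
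\begin{align}
\Big\|\sup_{j\ge0}|A^P_{2^j}f|\Big\|_p+\Big\|\sup_{N\ge1}\frac1N\sum_{M=1}^N|A^P_Mf|\Big\|_p&\le C_{p,D}\big(\log(2+\kappa)\big)^{1/p}\|f\|_p,\label{eq:dyadic}\\
\Big\|\sup_{N\ge1}|A^P_Nf|\Big\|_p&\le C_{p,D}\big(k\log(2+\kappa)\big)^{1/p}\|f\|_p .\label{eq:full}
\end{align}
\end{corollary}

By Calder\'on's transference principle, these results hold with the same constants for the averages of $f(T_1^{P_1(y)}\cdots T_d^{P_d(y)}x)$, where $T_1,\dots,T_d$ are commuting invertible measure preserving transformations. The next statement shows that neither the dependence on $\kappa$ nor the lacunarity can be dropped.

\begin{proposition}\label{prop:sharp}
\textup{(i)} For $P(y)=y_1^2+\dots+y_k^2$, the dyadic maximal operator has norm at least $c(\log k)^{1/p}$ on $\ell^p(\Z)$.

\textup{(ii)} For $P(y)=\sum_{i<i'}y_iy_{i'}$, which has $\kappa=0$, and for $1<p<2$, the norm of $f\mapsto\sup_N|A_N^Pf|$ on $\ell^p(\Z)$ tends to infinity with $k$.
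\end{proposition}

We do not claim that the power of $k$ in \eqref{eq:full} is optimal, and we do not track the dependence on $D$.

For fixed $k$, maximal inequalities for $A_N^P$ are due to Bourgain \cite{B2} when $k=d=1$ and to Mirek and Trojan \cite{MT} in general. The jump inequality, over all scales and with a constant depending on $k$, is the main theorem of \cite{MSZ3}. For $P(y)=y$, dimension-free bounds were found in \cite{BMSW}, and Theorem~\ref{thm:discrete} reduces in essence to the lacunary part of \cite[Theorem 1.18]{MSZ2}. The linear theory has recently been completed for cubes \cite{MSW} and Euclidean balls \cite{HNW,JS}. The proofs for cubes use the factorization of the multiplier into one-dimensional sums. For mappings with mixed monomials this factorization is lost, and we know of no earlier dimension-free estimate.

\subsection{Applications in the continuous setting}
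Let $Y$ be a log-concave random vector in $\R^k$, for instance a uniform point of a convex body $\Omega$. For a polynomial mapping $P:\R^k\to\R^d$ define
\[
\mathcal M_tf(x)=\E f\big(x-P(tY)+\E P(tY)\big),\qquad t>0 .
\]
If $\Omega$ is symmetric and $P$ is odd, this is the usual Radon average over $t\Omega$.

\begin{theorem}\label{thm:cont}
For every $1<p<\infty$, all $k$, $d$, $Y$, and every $P$ of degree at most $D$,
\[
\J^p\big((\mathcal M_{2^j}f)_{j\in\Z}\big)\le C_{p,D}\|f\|_{L^p(\R^d)} .
\]
\end{theorem}

For $P(y)=y$ and symmetric $\Omega$ this is \cite[Theorem 1.9]{MSZ2}. Jump inequalities for nonlinear $P$, with constants depending on the dimension, are in \cite{JSW} and \cite[Theorem 1.22]{MSZ2}. The different question of dependence on the degree was studied in \cite{Pa}.

\section{An abstract approach to dimension-free jump inequalities}\label{sec:abstract}

\subsection{Preliminaries}
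Let $\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_D$ be a finite set. For $\theta\in\R^\Gamma$ let $\theta_l$ be its restriction to $\Gamma_l$, let $|\cdot|$ be the Euclidean norm, and put
\[
\fq(\theta)=\sum_{l=1}^D|\theta_l|^{1/l}.
\]
Frequencies are understood modulo $\Z^\Gamma$. The \emph{denominator} of a rational point $\alpha$ is the least $q\in\N$ with $q\alpha\in\Z^\Gamma$.

Fix positive integers $(N_j)_{j\ge0}$ with $N_{j+1}\ge2N_j$, and write $x_j=x_j(\theta)=N_j\fq(\theta)$. Let $j(\theta)$ be the largest $j$ with $x_j\le1$. We set $j(\theta)=-1$ if there is none, and $j(0)=\infty$. Then
\begin{equation}\label{eq:xj}
x_j\le2^{j-j(\theta)}\ \text{ for } j\le j(\theta),\qquad x_j\ge2^{j-j(\theta)-1}\ \text{ for } j>j(\theta).
\end{equation}

\begin{theorem}\label{thm:abstract}
Let $A_j$, $j\ge0$, be convolutions with probability measures on $\Z^\Gamma$, with symbols $m_j$. Suppose that there are an integer $C_0\ge2$ and a function $G$ on the rational points such that the following hold.
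\begin{enumerate}
\item[(A)] If $u\in\N$, $j\ge C_0u$ and $|m_j(\xi)|\ge2^{-u}$, then $\xi=\alpha+\theta$, where $\alpha$ has denominator at most $2^{C_0u}$ and $x_{j-C_0u}(\theta)\le1$.
\item[(B)] If $\alpha$ has denominator $q$, then
$|m_j(\alpha+\theta)-G(\alpha)|\le C_0\big(x_{j+C_0}(\theta)+(q2^{-j})^{1/C_0}\big)$.
\item[(C)] For every positive integer $Q\le2^j$ there is a probability measure whose symbol $g$ satisfies $|g(\alpha+\theta)-G(\alpha)|\le C_0x_{j+C_0}(\theta)$ whenever $Q\alpha\in\Z^\Gamma$.
\end{enumerate}
Then $\J^p(A_jf)\le C\|f\|_p$ for every $1<p<\infty$, where $C$ depends only on $p$, $D$ and $C_0$.
\end{theorem}

In this section constants may also depend on $C_0$. Separating large scales from short blocks, and handling the blocks by a Rademacher--Menshov argument, follows \cite{B2,MT,MSZ3}. We use two known tools.

\emph{Semigroups.} Suppose that the functions $e^{-tL}$, $t>0$, are the symbols of symmetric probability measures on $\Z^\Gamma$ or $\R^d$. For $1<p<\infty$ and increasing times $t_i\ge0$, with constants depending only on $p$,
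\begin{align}
\J^p(e^{-t_iL}f)+\Big\|\Big(\sum_i|(e^{-t_iL}-e^{-t_{i+1}L})f|^2\Big)^{1/2}\Big\|_p&\lesssim\|f\|_p,\label{eq:sg1}\\
\Big\|\Big(\sum_i|e^{-t_iL}f_i|^2\Big)^{1/2}\Big\|_p&\lesssim\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p .\label{eq:sg2}
\end{align}
The jump bound is \cite[Theorem 1.5]{MSZ1}. The square function bound follows from Khintchine's inequality and Stein's theorem on multipliers of Laplace transform type \cite{St}. Inequality \eqref{eq:sg2} follows from Stein's maximal theorem \cite{St}, by the interpolation used in Lemma~\ref{lem:boot} below.

\emph{The Ionescu--Wainger theorem} (\cite{IW}; see \cite[Theorem 2.1]{MSZ3} for this form). For $\varrho>0$ and large $R$ there is a set $\mathcal U\subset\mathbb Q^D/\Z^D$ that contains all points with denominator at most $R$, consists of points with denominator at most $e^{R^\varrho}$, and has the following property. If $\Theta$ is supported in $e^{-R^{2\varrho}}[-\frac12,\frac12]^D$ and has multiplier norm $O_r(1)$ on $L^r(\R^D)$ for all $1<r<\infty$, then $\sum_{\beta\in\mathcal U}\Theta(\cdot-\beta)$ has multiplier norm $O_{r,\varrho,D}(\log R)$ on $\ell^r(\Z^D)$.

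\subsection{Preparatory estimates}
Let $(A_j)$ be convolutions with probability measures on $\Z^\Gamma$ or $\R^d$. Call $p_1\in(1,2]$ \emph{admissible} if
\begin{equation}\label{eq:vv}
\Big\|\Big(\sum_j|A_jf_j|^2\Big)^{1/2}\Big\|_{p}\lesssim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{p}
\end{equation}
holds for $p=p_1$. By duality, reflection and interpolation, it then holds for $p_1\le p\le p_1'$. Put $\I=\{2\}\cup(p_1,p_1')$. The next lemma is the bootstrap of \cite{NSW,DR}, in the form suited to jumps from \cite{MSZ2}.

\begin{lemma}\label{lem:boot}
Suppose that, whenever $p_1$ is admissible, $\J^p(A_jf)\lesssim\|f\|_p$ for all $p\in\I$, with a constant that may depend on the one in \eqref{eq:vv}. Then this inequality holds for all $1<p<\infty$.
\end{lemma}

\begin{proof}
The exponent $2$ is admissible. By \eqref{eq:jv} and interpolation with $L^\infty$, the maximal inequality holds for $p>2$. Suppose that it holds for all $p>p_0$. By positivity, $(f_j)\mapsto(A_jf_j)$ is bounded on $L^p(\ell^\infty)$ for $p>p_0$. It is also bounded on $L^1(\ell^1)$. Interpolating halfway, every $p_1\le2$ with $1/p_1<1/2+1/(2p_0)$ is admissible. So the jump and maximal inequalities hold for these exponents. Iteration replaces $p_0$ by $2,\frac43,\frac87,\dots$, which tend to $1$.
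\end{proof}

For the rest of this section we assume (A), (B), (C) and fix an admissible $p_1$.

\subsection{Blocks of scales}

\begin{lemma}\label{lem:block}
Let $p\in\I$ and let $J$ be a sufficiently large power of $2$. For all $J\le j_0<j_1<\dots\le2J$,
\[
\Big\|\Big(\sum_i|(A_{j_{i+1}}-A_{j_i})f|^2\Big)^{1/2}\Big\|_p\lesssim(\log J)^2\|f\|_p .
\]
Moreover, $\sum_{J\le j<2J}|m_{j+1}(\xi)-m_j(\xi)|\lesssim\log J$ for every $\xi$.
\end{lemma}

\begin{proof}
Let $M\ge2$ be a constant, to be chosen in terms of $p$. Put $u=\lceil M\log_2J\rceil$, $\eta=2^{-u}$ and $R=2^{C_0u}$. Let $\mathfrak M$ be the set of all $\xi=\alpha+\theta$ such that $\alpha$ has denominator at most $R$ and $x_{J/4}(\theta)\le1$. Such a representation is unique, because each coordinate of $\theta$ is at most $2^{-J/4}$ in size, which is much smaller than $R^{-2}$. For $j\ge J/2$, conditions (A) and (B) give
\begin{equation}\label{eq:mj}
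\begin{aligned}
|m_j(\xi)|&<\eta&&\text{unless $\xi\in\mathfrak M$ and $j\le j(\theta)+C_0u$},\\
m_j(\xi)&=G(\alpha)+O(\eta)&&\text{if $\xi\in\mathfrak M$ and $j\le j(\theta)-u-C_0$}.
\end{aligned}
\end{equation}
Since $\eta\le J^{-2}$, the second assertion follows.

We now build approximate projections. Choose $\phi\in C_c^\infty((-1,1)^D)$ with $0\le\phi\le1$ and $\phi=1$ on $[-\frac12,\frac12]^D$. Put $\phi_j(\tau)=\phi(N_j\tau_1,\dots,N_j^D\tau_D)$. Take $\mathcal U$ from the Ionescu--Wainger theorem with $\varrho=1/(8MC_0)$, so that $R^{2\varrho}\le2J^{1/4}$. Let $b$ be uniformly distributed in $I_{2^u}^\Gamma$. For $j\ge J/2$, let $\Psi_j$ be the operator with symbol
\[
\psi_j(\xi)=\E\sum_{\beta\in\mathcal U}\phi_j\big((b_1\cdot\xi_1,\dots,b_D\cdot\xi_D)-\beta\big)\in[0,1].
\]
For fixed $b$, this is a multiplier on $\Z^D$ transferred along the homomorphism $n\mapsto\sum_ln_lb_l$, which does not increase its norm. For increasing $j_i$, the functions $\phi_j$ and $\sum_i\pm(\phi_{j_i}-\phi_{j_{i+1}})$ are uniformly Marcinkiewicz multipliers on $\R^D$. Averaging over $b$ and using Khintchine's inequality, we obtain for every $1<r<\infty$
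\begin{equation}\label{eq:Psi}
\|\Psi_jf\|_r+\Big\|\Big(\sum_i|(\Psi_{j_i}-\Psi_{j_{i+1}})f|^2\Big)^{1/2}\Big\|_r\lesssim\log J\,\|f\|_r .
\end{equation}

Let $\xi=\alpha+\theta\in\mathfrak M$ and $\tau_l=b_l\cdot\theta_l$. The point $(b_l\cdot\alpha_l)_l$ belongs to $\mathcal U$. By Lemma~\ref{lem:small} and Chebyshev's inequality, outside an event of probability $O(\eta)$ we have
\[
|\theta_l|\le|\tau_l|\le2^{2u}|\theta_l|\qquad\text{for all }l .
\]
In that case $\tau$ is much smaller than the spacing of $\mathcal U$, which is at least $e^{-2R^\varrho}$. So the sum defining $\psi_j$ equals $\phi_j(\tau)$. By \eqref{eq:xj}, on $\mathfrak M$,
\begin{equation}\label{eq:psij}
\psi_j=1+O(\eta)\ \text{ if } j\le j(\theta)-2u-1,\qquad\psi_j=O(\eta)\ \text{ if } j>j(\theta)+D .
\end{equation}

Put $t=(C_0+3)u+C_0+D+1$. For $J\le j\le2J$ we have the identity
\begin{gather*}
A_j=A_j(\Psi_{j-t}-\Psi_{j+t})+A_{J/2}\Psi_{j+t}+F_j,\\
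F_j=A_j(I-\Psi_{j-t})+(A_j-A_{J/2})\Psi_{j+t}.
\end{gather*}
By \eqref{eq:mj} and \eqref{eq:psij}, both parts of $F_j$ have symbol $O(\eta)$. By \eqref{eq:Psi}, $F_j$ has norm $O(\log J)$ on every $\ell^r$. If $M$ is large in terms of $p$, interpolation gives $\|F_j\|_{p\to p}\lesssim J^{-1}$, so these terms are harmless.

The increments of $A_{J/2}\Psi_{j+t}f$ are controlled by \eqref{eq:Psi}. For the first term we estimate the square function over all $j\in[J,2J]$. We apply \eqref{eq:vv}, split $j$ into residue classes modulo $2t$, and use \eqref{eq:Psi} in each class. The result is $O(t\log J)\|f\|_p$.
\end{proof}

\subsection{Large scales}
For $Q\in\N$ define
\[
L_Q(\xi)=\sum_{l=1}^D\Big(Q^{-2}\sum_{\gamma\in\Gamma_l}\sin^2(\pi Q\xi_\gamma)\Big)^{1/(2l)} .
\]
Each inner sum generates a symmetric random walk on $Q\Z^\Gamma$. By subordination, $e^{-tL_Q}$ is therefore a semigroup to which \eqref{eq:sg1} and \eqref{eq:sg2} apply. If $Q'$ divides $Q$, then $L_Q\le L_{Q'}$. If $Q\alpha\in\Z^\Gamma$, then
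\begin{equation}\label{eq:LQ}
L_Q(\alpha+\theta)\le\pi\fq(\theta),\qquad\text{and}\qquad L_Q(\alpha+\theta)\ge\fq(\theta)\ \text{ if }\max_\gamma|\theta_\gamma|\le\tfrac1{2Q}.
\end{equation}
Let $H_j^Q$ be the operator with symbol $h_j^Q=e^{-N_jL_Q}$. Put
\[
Q_s=\operatorname{lcm}(1,\dots,2^s),\qquad J_s=2^{s+3},\qquad T_j^s=A_jH_{j-2s}^{Q_s}\quad(j\ge J_s).
\]
Then $Q_s\le4^{2^s}=2^{J_s/4}$ and $2s\le J_s/4$. For large $s$,
\begin{equation}\label{eq:rem}
\|A_j-T_j^s\|_{2\to2}\lesssim2^{-cs}\qquad(j\ge J_s).
\end{equation}
Indeed, let $u=\lfloor s/C_0\rfloor$. If $|m_j(\xi)|\ge2^{-u}$, then (A) gives $\xi=\alpha+\theta$ with $Q_s\alpha\in\Z^\Gamma$ and $x_{j-2s}\le2^{-s}$. Hence $1-h_{j-2s}^{Q_s}(\xi)\le\pi2^{-s}$.

In the next lemma $s$ is large, $Q=Q_s$, $H_j=H_j^Q$ and $h_j=h_j^Q$. Every frequency is written as $\xi=\alpha+\theta$ with $Q\alpha\in\Z^\Gamma$ and $\max_\gamma|\theta_\gamma|\le1/(2Q)$.

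\begin{lemma}\label{lem:large}
For $\sigma\in\{s-1,s\}$ there is a convolution $W_\sigma$ with a probability measure whose symbol satisfies
\begin{equation}\label{eq:w}
w_\sigma(\xi)=G(\alpha)\one_{\{Q_\sigma\alpha\in\Z^\Gamma\}}+O(x_{J_s/2}),
\end{equation}
and such that the operators $E_j^\sigma=T_j^\sigma-W_\sigma H_j$, with symbols $\varepsilon_j^\sigma$, obey
\[
\sum_{j\ge J_s}|\varepsilon_j^\sigma(\xi)|\lesssim s,\qquad\Big\|\Big(\sum_{j\ge J_s}|E_j^\sigma f|^2\Big)^{1/2}\Big\|_p\lesssim s\|f\|_p\quad(p\in\I).
\]
\end{lemma}

\begin{proof}
Let $b\in I_Q^\Gamma$ have independent symmetric coordinates that are uniformly distributed modulo $Q$. Then
\[
\E e(Q_\sigma b\cdot\xi)=\one_{\{Q_\sigma\alpha\in\Z^\Gamma\}}+O\big(\min(1,Q^2|\theta|)\big),
\]
and the error is $O(x_{J_s/2})$. Multiplying by the symbol $g$ from (C), with $j=J_s/4$, gives $w_\sigma$.

Let $j\ge J_s$, and drop the superscript $\sigma$ from $E_j$ and $\varepsilon_j$. Since $L_{Q_\sigma}\ge L_Q\ge\fq(\theta)$, we have $|\varepsilon_j|\le2e^{-x_{j-2s}}$. Next, $h_j=1+O(x_j)$. If $Q_\sigma\alpha\in\Z^\Gamma$, then also $h_{j-2\sigma}^{Q_\sigma}=1+O(x_j)$. Otherwise some coordinate of $\xi$ is at distance at least $1/(2Q)$ from $Q_\sigma^{-1}\Z$. Then $L_{Q_\sigma}\ge1/Q$, and $h_{j-2\sigma}^{Q_\sigma}\le Q/N_{j-2s}\le2^{-j/2}$. In both cases (B) and \eqref{eq:w} give $|\varepsilon_j|\lesssim x_{j+C_0}+2^{-cj}$. Altogether, by \eqref{eq:xj},
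\begin{equation}\label{eq:eps}
|\varepsilon_j|\lesssim\min\big(1,2^{2s-|j-j(\theta)|}\big)+2^{-cj}.
\end{equation}
This proves the first assertion.

For the second, let $S_j=H_j-H_{j+1}$. Its symbol is $O(2^{-|j-j(\theta)|})$. Write
\[
I=\sum_{|n|\le j}S_{j+n}+(I-H_0+H_{2j+1}).
\]
For fixed $n$, consider the square function of $E_jS_{j+n}f$ over $j\ge\max(J_s,|n|)$. By \eqref{eq:vv}, \eqref{eq:sg2} and \eqref{eq:sg1}, it has norm $O(1)$ for exponents in $[p_1,p_1']$. By Plancherel's theorem and \eqref{eq:eps}, it has norm $O(2^{2s-c|n|})$ on $\ell^2$. Its norm on $\ell^p$ is therefore $O(\min(1,2^{2s-c|n|}))$, and the sum over $n$ is $O(s)$.

It remains to treat $E_j(I-H_0+H_{2j+1})$. If $|j-j(\theta)|\le j/2$, the symbol of the second factor is $O(2^{-j/2})$. Otherwise $\varepsilon_j=O(2^{-cj})$. So this operator has norm $O(2^{-cj})$ on $\ell^2$. It has norm $O(1)$ on $\ell^1$ and $\ell^\infty$, and hence its $\ell^p$ norms are summable in $j$.
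\end{proof}

\subsection{Long jumps for discrete positive operators}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
By Lemma~\ref{lem:boot}, we may assume that $p\in\I$. We use the following consequence of interpolation. If a linear operator, possibly $\ell^2$-valued, has norm $O_r(s^C)$ on $\ell^r$ for all $r\in\I$ and norm $O(2^{-cs})$ on $\ell^2$, then it has norm $O(2^{-cs})$ on $\ell^p$, with a smaller $c$.

Fix a large $s_0$. The boundedly many indices $j<J_{s_0}$ can be ignored. For the others,
\begin{equation}\label{eq:dec}
A_j=T_j^{s_0}+\sum_{s>s_0}\one_{\{j\ge J_s\}}(T_j^s-T_j^{s-1})+\sum_{s\ge s_0}\one_{\{J_s\le j<2J_s\}}(A_j-T_j^s).
\end{equation}
The first term satisfies the jump inequality by Lemma~\ref{lem:large}, \eqref{eq:sg1} and \eqref{eq:jv}. We show that each summand in the two series contributes $O(2^{-cs})\|f\|_p$. Extending a sequence by zero outside an interval costs only the norm of its first term, up to a constant factor. By \eqref{eq:rem}, this norm is $O(2^{-cs})\|f\|_p$ in both cases.

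\emph{The first series.} With $W=W_s-W_{s-1}$,
\[
T_j^s-T_j^{s-1}=WH_j+(E_j^s-E_j^{s-1}).
\]
If $Q_{s-1}\alpha\notin\Z^\Gamma$, then the denominator of $\alpha$ exceeds $2^{s-1}$. Letting $j\to\infty$ in (A) and (B) at $\xi=\alpha$, we get $|G(\alpha)|\lesssim2^{-cs}$. By \eqref{eq:w}, the symbol of $WH_{J_s}$ is therefore
\[
O\big(2^{-cs}+x_{J_s/2}\,e^{-x_{J_s}}\big)=O(2^{-cs}).
\]
Thus $\|WH_{J_s}f\|_p\lesssim2^{-cs}\|f\|_p$. Since $WH_j=e^{-(N_j-N_{J_s})L_Q}WH_{J_s}$, inequality \eqref{eq:sg1} bounds the jumps of $WH_jf$ as required.

The same symbol estimate and \eqref{eq:rem} show that $|\varepsilon_j^s-\varepsilon_j^{s-1}|\lesssim2^{-cs}$. With Lemma~\ref{lem:large}, this gives $\sum_j|\varepsilon_j^s-\varepsilon_j^{s-1}|^2\lesssim s2^{-cs}$. So the square function of $(E_j^s-E_j^{s-1})f$ has norm $O(2^{-cs})$ on $\ell^2$, and $O(s)$ for exponents in $\I$. We interpolate and apply \eqref{eq:jv}.

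\emph{The second series.} Let $R_j=A_j-T_j^s$ for $J_s\le j\le2J_s$. By the Rademacher--Menshov inequality \cite[Lemma 2.5]{MSZ2}, $V^2(R_jf)$ is bounded by a sum of $O(s)$ square functions
\[
\Big(\sum_i|(R_{j_{i+1}}-R_{j_i})f|^2\Big)^{1/2},
\]
where the increasing sequences $(j_i)$ do not depend on $f$. For exponents in $\I$, each has norm $O(s^2)$, by Lemma~\ref{lem:block}, Lemma~\ref{lem:large} and \eqref{eq:sg1}.

The symbol $m_j(1-h_{j-2s})$ of $R_j$ is $O(2^{-cs})$, by \eqref{eq:rem}. Its total variation over the block is $O(s)$, by Lemma~\ref{lem:block} and the monotonicity of $h_j$ in $j$. Hence each square function has norm $O(2^{-cs})$ on $\ell^2$. Interpolation and \eqref{eq:jv} give the desired bound.

Summing over $s$ in \eqref{eq:dec} completes the proof.
\end{proof}

\section{Applications}

\subsection{Dimension-free estimates in the discrete setting}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
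Let $\Gamma$ be the set of exponents of the nonconstant monomials of $P$, graded by degree, and let $y^\Gamma=(y^\gamma)_{\gamma\in\Gamma}$. Up to a translation, $P$ is the composition of $y\mapsto y^\Gamma$ with a homomorphism $\Z^\Gamma\to\Z^d$. By transference we may assume that $P(y)=y^\Gamma$.

Put $\Lambda=2+\kappa$. Then $N_j\ge\Lambda^j$, and $N_{j-n}\le\Lambda^{-n}N_j$. Since $(\Lambda2^u)^C\le\Lambda^{2Cu}$, Proposition~\ref{prop:weyl} with $\delta=2^{-u}$ gives condition (A) for a constant $C_0$ depending only on $D$. Proposition~\ref{prop:major} gives (B).

For (C), take the law of $y^\Gamma$, where the $y_i\in I_Q$ are independent, symmetric and uniform modulo $Q$. Then apply \eqref{eq:near} with $N=N_j\ge Q$. Theorem~\ref{thm:abstract} now applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
By Theorem~\ref{thm:discrete}, the maximal function along any sequence with ratios at least $\Lambda$ is bounded on $\ell^p$. The maximal function along a union of $n$ such sequences thus has norm $O(n^{1/p})$.

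A sequence with ratios at least $2$ is a union of $O(\log\Lambda)$ of them. This gives the first part of \eqref{eq:dyadic}. The second part follows because the Ces\`aro means are at most $2\int_1^2\sup_jA^P_{\lfloor2^jt\rfloor}|f|\,dt$.

For \eqref{eq:full}, put $M_0=1$ and $M_{i+1}=\lceil(1+1/k)M_i\rceil$. If $M_i<N\le M_{i+1}$, then $M_{i+1}\le(1+1/k)N$, so $|A_N^Pf|\le3A_{M_{i+1}}^P|f|$. The sequence $(M_i)$ is a union of $O(k\log\Lambda)$ sequences with ratios at least $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $y$ be uniform in $I_N^k$, and let $v_N=kN(N+1)/3$.

(i) The variable $P(y)$ has mean $v_N$ and standard deviation at most $\sqrt kN^2$. Let $w=2k^{3/4}$ and $f=\one_{[-2w,2w]}$. If $N\le k^{1/8}$, Chebyshev's inequality gives $A_N^Pf\ge3/4$ on $[v_N-w,v_N+w]$. For large $k$ these intervals are disjoint, and at least $\frac18\log_2k$ of them correspond to dyadic $N$.

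(ii) We have $2P(y)=(\sum y_i)^2-\sum y_i^2$. For fixed $N$, the variable $(2P(y)+v_N)/v_N$ therefore converges in law, as $k\to\infty$, to the square of a standard Gaussian. Fix $0<\epsilon<1$ and an integer $n>1/\epsilon$. Put $v=v_n$ and $f=\one_{[-2\epsilon v,2\epsilon v]}$. Each $x\in[-v,-v/2]$ is within $\epsilon v$ of $-v_N/2$ for some $n\le N\le2n$. For this $N$ and large $k$,
\[
A_N^Pf(x)\ge\PP\big(|P(y)+v_N/2|\le\epsilon v\big)\gtrsim\epsilon^{1/2}.
\]
The norm is thus at least $c\epsilon^{1/2-1/p}$ for all large $k$.
\end{proof}

\subsection{Dimension-free estimates in the continuous setting}
We need two more known results. The first is Kosov's estimate \cite{K1,K2}, see also \cite{GM}: if $Y$ is log-concave and $F$ is a real polynomial of degree at most $D$, then
\begin{equation}\label{eq:kosov}
|\E e(F(Y))|\lesssim(\operatorname{Var}F(Y))^{-1/(2D)} .
\end{equation}
The second concerns generators $u_1,\dots,u_D$ of commuting symmetric diffusion semigroups. If $\Phi$ is bounded and holomorphic on $\{|\arg z|<3\pi/4\}^D$, then $\Phi(u_1,\dots,u_D)$ has norm $O(\|\Phi\|_\infty)$ on $L^p$ for $1<p<\infty$. This follows from Stein's multiplier theorem \cite{St} and the joint functional calculus \cite[Theorem 3.1]{AL}. The constant depends only on $p$ and $D$: otherwise a disjoint union of measure spaces would contradict the same theorems.

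\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $P_l$ be the homogeneous part of $P$ of degree $l$. For $l\ge1$, let $u_l(\xi)$ be the standard deviation of $\xi\cdot P_l(Y)$, and put $u_0=1$. Each $u_l$, $l\ge1$, is a Euclidean seminorm. We discard those that vanish identically, so the others are positive almost everywhere. If none remains, there is nothing to prove.

Let $L=\sum_{l\ge1}u_l^{1/l}$. Let $m_j$ be the symbol of $\mathcal M_{2^j}$, and let $E_j$ have symbol $\varepsilon_j=m_j-e^{-2^jL}$. By \eqref{eq:sg1} and Lemma~\ref{lem:boot}, it suffices to bound the square function of $E_jf$ on $L^p$ for $p\in\I$, assuming that $p_1$ is admissible.

For $a<b$ put $\tau_{ab}=(b-a)^{-1}\log_2(u_a/u_b)$, and let $\Delta_j=\min_{a<b}|j-\tau_{ab}|$. The largest of the numbers $2^{jl}u_l$ exceeds each of the others by a factor of at least $2^{\Delta_j}$. If it is $u_0$, then both $m_j$ and $e^{-2^jL}$ equal $1+O(2^{-\Delta_j/D})$. If it is another one and $2^{\Delta_j}\ge2D$, then $\xi\cdot P(2^jY)$ has standard deviation at least $2^{\Delta_j-1}$. In that case both symbols are $O(2^{-\Delta_j/D})$, by \eqref{eq:kosov}. Hence
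\[
|\varepsilon_j|\lesssim2^{-\Delta_j/D}.
\]

For a large integer $K$ and $n\ge1$, define
\[
\Phi_{j,n}=1-\prod_{a<b}\big(1-e^{-(j-\tau_{ab})^2/n^2}\big)^K .
\]
As a function of the $u_l$, this extends holomorphically to the polysector above. There $\operatorname{Im}\tau_{ab}$ is bounded, so $\sum_j|\Phi_{j,n}|\lesssim_Kn$. By Khintchine's inequality, the square function of $\Phi_{j,n}f$ over $j$ has norm $O_K(n)$ on every $L^r$. Write
\[
1=\Phi_{j,1}+\sum_{n=1,2,4,\dots}(\Phi_{j,2n}-\Phi_{j,n}).
\]
By \eqref{eq:vv} and \eqref{eq:sg2}, the square function of $E_j\Phi_{j,1}f$ is bounded, and that of $E_j(\Phi_{j,2n}-\Phi_{j,n})f$ has norm $O_K(n)$, for exponents in $[p_1,p_1']$. On $L^2$ the latter has norm $O_K(n^{-2K})$, since $0\le1-\Phi_{j,n}\le(\Delta_j/n)^{2K}$. For $K$ large in terms of $p$ and $p_1$, the interpolated bounds are summable over dyadic $n$.
\end{proof}

\appendix
\section{Small ball estimates on the torus}
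In both appendices $0<\delta\le1/2$, and $\|v\|$ is the Euclidean distance from $v\in\R^m$ to $\Z^m$. No constant depends on $k$ or $m$. In this appendix $h=(h_1,\dots,h_k)$ is uniformly distributed on a product of intervals of $M$ integers.

\begin{lemma}\label{lem:small}
Let $w,\theta_1,\dots,\theta_k\in\R^m$ and $\sigma^2=\sum_i|\theta_i|^2>0$. Then
\[
\PP\Big(\Big|w+\sum_ih_i\theta_i\Big|\le\epsilon\Big)\lesssim\frac{\epsilon+\sigma}{M\sigma}.
\]
\end{lemma}

\begin{proof}
Let $U$ be uniform on $[-\frac12,\frac12]^k$ and independent of $h$. Then $|\sum U_i\theta_i|\le\sigma$ with probability at least $11/12$. The vector $h+U$ is uniform on a cube, and the quadratic polynomial $F=|w+\sum(h_i+U_i)\theta_i|^2$ has mean at least $M^2\sigma^2/12$. Apply the Carbery--Wright inequality \cite{CW}, namely $\PP(F\le t)\lesssim(t/\E F)^{1/2}$, with $t=(\epsilon+\sigma)^2$.
\end{proof}

The next lemma is a version, in many variables, of Vinogradov's lemma on recurrent linear forms (compare \cite{GT}).

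\begin{lemma}\label{lem:vin}
There is an absolute constant $C$ with the following property. Suppose that $0<\epsilon\le\delta^C$, $M\ge\delta^{-C}$, $w,v_1,\dots,v_k\in\R^m$, and
\[
\PP\Big(\Big\|w+\sum_ih_iv_i\Big\|\le\epsilon\Big)\ge\delta .
\]
Then there is a positive integer $q\le2/\delta$ with $(\sum_i\|qv_i\|^2)^{1/2}\le\delta^{-C}\epsilon/M$.
\end{lemma}

\begin{proof}
Let $K=\lfloor2/\delta\rfloor+1$, and let $E$ be the set of values of $h$ in the given event. If $n\in\Z^k$ and $\sum|n_i|\le\delta M/2$, then $\PP(h\in E+n)\ge\delta/2$. Among any $K$ such translates, two must meet. Consequently,
\begin{equation}\label{eq:pack}
\begin{gathered}
\text{among any $K$ sums $\textstyle\sum n_iv_i$ with $\sum|n_i|\le\delta M/2$,}\\
\text{two are within $2\epsilon$ of each other modulo $\Z^m$.}
\end{gathered}
\end{equation}

\emph{Single vectors.} Applying \eqref{eq:pack} to the multiples of $v_i$, we find $q_i<K$ and a decomposition $v_i=\alpha_i+\theta_i$ with $q_i\alpha_i\in\Z^m$ and $q_i|\theta_i|\le2\epsilon$. If $\theta_i\ne0$, choose $t\in\N$ with $2\epsilon<tq_i|\theta_i|\le4\epsilon$. The points $rtq_iv_i$, $0\le r<K$, are more than $2\epsilon$ apart. So \eqref{eq:pack} forces $Ktq_i>\delta M/2$. Hence $|\theta_i|\le24\epsilon\delta^{-2}/M$.

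\emph{A common denominator.} Suppose that the $\alpha_i$ generate a subgroup of $\R^m/\Z^m$ with at least $K$ elements. Adding generators one at a time, we find a subgroup, generated by some of them, whose order lies in $[K,K^2)$. Its elements are at least $K^{-2}$ apart, and each is a sum of fewer than $K^2$ generators. Replacing every $\alpha_i$ by $v_i$ moves these sums by at most $2K^2\epsilon$. This contradicts \eqref{eq:pack}. So the $\alpha_i$ generate a group of order $q<K$, and $q\alpha_i\in\Z^m$ for every $i$.

\emph{The sum of squares.} Let $\Theta=\epsilon\delta^{-C_1}$, where $C_1\ge7$ is a large absolute constant. It suffices to show that $M^2\sum_i|\theta_i|^2\le\Theta^2$. If not, then, since $M|\theta_i|\le\Theta$ for every $i$, there is a set $S$ of indices with
\[
\Theta^2\le M^2\sum_{i\in S}|\theta_i|^2\le4\Theta^2 .
\]
Let $Z=\sum_{i\in S}(h_i-\E h_i)\theta_i$. Multiply the hypothesis by $q$ and fix the $h_i$, $i\notin S$, suitably. This gives $\PP(\|w'+qZ\|\le q\epsilon)\ge\delta$ for some $w'$. By Chebyshev's inequality, $|qZ|\le1/4$ outside an event of probability $64q^2\Theta^2\le\delta/2$. Any two values of $Z$ satisfying both conditions are within Euclidean distance $2\epsilon$. Lemma~\ref{lem:small} now gives $\delta/2\lesssim\delta^{C_1}+1/M$. This is false when $C_1$, and then $C$, are large enough.
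\end{proof}

\section{Estimates for exponential sums}\label{app:sums}
Let $\Gamma$ be a set of nonzero multi-indices in $k$ variables, of degree at most $D$. Suppose that at most $\kappa$ variables, which we call \emph{exceptional}, occur in $\Gamma$ with a positive even exponent. Put $\Lambda=2+\kappa$ and
\[
m^{(N)}(\xi)=\E_{y\in I_N^k}\,e(\xi\cdot y^\Gamma),\qquad G(a/q)=\E_{y\in(\Z/q\Z)^k}\,e(a\cdot y^\Gamma/q).
\]

\begin{lemma}\label{lem:orth}
Let $(y_i,y_i')\in I_N^2$, $1\le i\le k$, be independent pairs. Suppose that each has the same law as $(-y_i,-y_i')$, and that $|y_i-y_i'|\le\epsilon N$. Then
\[
\E\big|\theta\cdot(y^\Gamma-y'^{\,\Gamma})\big|\lesssim\epsilon\Lambda^D\sum_lN^l|\theta_l| .
\]
\end{lemma}

\begin{proof}
Group the multi-indices according to the set of non-exceptional variables that they contain. Changing the sign of one pair shows that the terms $y^\gamma-y'^{\,\gamma}$ from different groups are orthogonal. Each group has $O(\Lambda^D)$ elements, and $|y^\gamma-y'^{\,\gamma}|\le D\epsilon N^{|\gamma|}$. Apply the Cauchy--Schwarz inequality within each group to bound the second moment.
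\end{proof}

Taking $y'=0$, we see that for independent symmetric $y_i\in I_N$,
\begin{equation}\label{eq:near}
\E|e(\theta\cdot y^\Gamma)-1|\lesssim\Lambda^DN\fq(\theta).
\end{equation}

\begin{lemma}\label{lem:top}
Let $\phi$ be a real polynomial of degree at most $n$, where $1\le n\le D$, and let $\phi_n$ be its vector of coefficients of degree $n$. Let $z$ be uniform on a product of $k$ integer intervals, each with at least $M\ge\delta^{-C}$ elements. If $|\E e(\phi(z))|\ge\delta$, then
\[
\|q\phi_n\|\le\delta^{-C}M^{-n}\qquad\text{for some positive integer }q\le\delta^{-C}.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a small parameter, to be chosen below, and put $M'=\lfloor\rho M/n\rfloor$. Remove the last $n(M'-1)$ points from the $i$-th interval, choose a uniform point in the remainder, and add $n$ independent uniform elements of $\{0,\dots,M'-1\}$. The law of $z_i$ dominates $1-\rho$ times the law of this sum. Hence we can write
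\[
z=z^0+h^1+\dots+h^n .
\]
Here a random set $S$ contains each index independently with probability $1-\rho$. Given $S$ and $z^0$, the $h^r$ are independent and uniform on $\{0,\dots,M'-1\}^S$, and they vanish off $S$.

Let $T$ be the $n$-linear form with coefficients $\partial_{i_1}\cdots\partial_{i_n}\phi$. Let $u^r=h^r-\tilde h^r$, where the $\tilde h^r$ are independent copies. Applying the Cauchy--Schwarz inequality $n$ times gives
\[
\delta^{2^n}\le\E\beta(S),\qquad\beta(S)=\E\big[e(T(u^1,\dots,u^n))\mid S\big]\in[0,1].
\]
So $\beta(S)\ge\delta^{2^n}/2$ with probability at least $\delta^{2^n}/2$. Fix such an $S$. For a single coordinate we have $0\le\E e(tu^n_i)\le(1+cM'^2\|t\|^2)^{-1}$. Averaging over $u^n$ therefore gives
\[
\beta(S)\le\E\Big(1+cM'^2\big\|\big(T(u^1,\dots,u^{n-1},e_i)\big)_{i\in S}\big\|^2\Big)^{-1}.
\]
This proves the case $r=n-1$, with $q=1$, of the following claim: there is $q\le\delta^{-C}$ such that, with probability at least $\delta^C$,
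\[
\big\|\big(qT(u^1,\dots,u^r,e_{i_{r+1}},\dots,e_{i_n})\big)_{i_{r+1},\dots,i_n\in S}\big\|\le\delta^{-C}M'^{-(n-r)} .
\]
Suppose that the claim holds for some $r\ge1$. With probability at least $\delta^C/2$ over $u^1,\dots,u^{r-1}$, the conditional probability of this event is at least $\delta^C/2$. Fix $\tilde h^r$ suitably and apply Lemma~\ref{lem:vin} to $h^r$. Pigeonholing the resulting denominator gives the claim for $r-1$, with a larger $C$. All that is required is $M'\ge\delta^{-C}$, and the exponents do not depend on $\rho$.

Take $r=0$ and pigeonhole over $S$. There are $C_1$ and a single $q\le\delta^{-C_1}$ such that, with probability at least $\delta^{C_1}$,
\[
X_S:=\sum_{i_1,\dots,i_n\in S}\|qT(e_{i_1},\dots,e_{i_n})\|^2\le\delta^{-C_1}M'^{-2n}.
\]
Let $X$ be the same sum over all indices. Since $\E(X-X_S)\le n\rho X$, we have $\PP(X_S<X/2)\le2n\rho$. Choosing $\rho=\delta^{C_1}/(4n)$ gives $X\le2\delta^{-C_1}M'^{-2n}$. The coefficients of $T$ are those of $\phi_n$ multiplied by divisors of $n!$, so the lemma holds with the denominator $n!\,q$.
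\end{proof}

\begin{proposition}\label{prop:weyl}
If $N\ge(\Lambda/\delta)^C$ and $|m^{(N)}(\xi)|\ge\delta$, then $\xi=\alpha+\theta$, where $\alpha$ has denominator at most $\delta^{-C}$ and $N\fq(\theta)\le(\Lambda/\delta)^C$.
\end{proposition}

\begin{proof}
We argue by downward induction on the degree $l$. Suppose that there is $q\le\delta^{-C}$ such that, for all $n>l$,
\[
\xi_n=\alpha_n+\theta_n,\qquad q\alpha_n\in\Z^{\Gamma_n},\qquad N^n|\theta_n|\le(\Lambda/\delta)^C .
\]
For $l=D$ this holds with $q=1$.

Let $M=\lfloor N(\delta/\Lambda)^{C'}\rfloor$, with $C'$ large. Split $I_N$ symmetrically about the origin into intervals with between $qM$ and $3qM$ elements, and split these into residue classes modulo $q$. Products of the resulting progressions partition $I_N^k$ into cells. Let $y$ be uniform in $I_N^k$, and let $y'$ be an independent uniform point of the cell containing $y$.

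Replace $y$ by $y'$ in the terms of $\xi\cdot y^\Gamma$ of degree greater than $l$. The rational parts are unchanged modulo $1$. By Lemma~\ref{lem:orth} with $\epsilon=3qM/N$, the exponential average changes by at most $\delta/2$. Given the cell, $y$ and $y'$ are independent. So there is a cell on which the part of the phase of degree at most $l$ has exponential average at least $\delta/2$ in modulus.

Parametrize this cell by $y=y^0+qz$. The coefficients of degree $l$ in $z$ are $q^l\xi_l$. Lemma~\ref{lem:top} gives $q'\le\delta^{-C}$ with $\|q'q^l\xi_l\|\le\delta^{-C}M^{-l}$. This is the induction hypothesis for $l-1$, with denominator $q'q^l$ and a larger $C$.
\end{proof}

On the major arcs, comparing one coordinate at a time would give an error of order $kq/N$. We remove the factor $k$ by Viola's argument \cite{Vi} that sums of small-bias distributions fool polynomials.

\begin{proposition}\label{prop:major}
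For all $a\in\Z^\Gamma$, $q,N\in\N$ and $\theta\in\R^\Gamma$,
\[
|m^{(N)}(a/q+\theta)-G(a/q)|\lesssim\Lambda^DN\fq(\theta)+(q/N)^c .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:near}, we may assume that $\theta=0$. We may also assume that $q\le N$. Put $\rho=(q/N)^{1/D}$, and let $\upsilon$ be the uniform measure on $\Z/q\Z$. The law of $y_i$ modulo $q$ dominates $(1-\rho^D)\upsilon$. It therefore equals
\[
(1-\rho^D)\upsilon+\rho^D\nu=\big((1-\rho)\upsilon+\rho\delta_0\big)^{*D}*\nu
\]
for some probability measure $\nu$. So modulo $q$ the vector $y$ has the law of an independent sum $Y_0+Y_1+\dots+Y_D$, in which all nontrivial Fourier coefficients of $Y_1,\dots,Y_D$ are at most $\rho$ in modulus. We condition on $Y_0$.

Let $U$ be uniform on $(\Z/q\Z)^k$. Let $\epsilon_n$ be the supremum of $|\E F(Y_1+\dots+Y_n)-\E F(U)|$ over all phases $F$ of degree at most $n$. By this we mean $F=e(\phi)$, where all $(n+1)$-fold differences of $\phi:(\Z/q\Z)^k\to\R/\Z$ vanish. Then $\epsilon_1\le\rho$.

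For $n\ge2$, put $W=Y_1+\dots+Y_{n-1}$ and $\beta=\E F(U)$. The function $\bar\beta F(w)=\E F(w)\overline{F(w+U)}$ is an average of phases of degree at most $n-1$. Conditioning on $Y_n$, we get
\[
|\beta|\,|\E F(W+Y_n)-\beta|\le\epsilon_{n-1}.
\]
The function $w\mapsto|\E F(w+Y_n)|^2$ is also such an average. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
|\E F(W+Y_n)|^2\le\epsilon_{n-1}+\E_U|\E_{Y_n}F(U+Y_n)|^2\le\epsilon_{n-1}+|\beta|^2+\rho^2 .
\]
Use the first bound if $|\beta|>\epsilon_{n-1}^{1/2}$, and the second otherwise. This gives $\epsilon_n\le3\epsilon_{n-1}^{1/2}+\rho$, and hence $\epsilon_D\lesssim\rho^{2^{1-D}}$.
\end{proof}

\end{document}
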